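\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[A short proof of foliated Schwarz symmetry]{A short proof of symmetry for minimizers\\ of a class of noncoercive functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper we give a short proof of the theorem of Brock, Croce, Guib\'e and Mercaldo on the foliated Schwarz symmetry of minimizers of a noncoercive functional under a zero mean constraint. One test function replaces elliptic regularity and the strong maximum principle, and the axis is given by a first moment. We assume one half of a Lipschitz bound which the original proof uses tacitly. A two dimensional example shows that the theorem is false if this assumption is omitted.
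\end{abstract}

\maketitle

\section{Introduction}

Consider the Dirichlet integral on a disc, restricted to functions with zero mean and unit $L^2$ norm. Its minimizers are Neumann eigenfunctions, of the form $a(|x|)\,x\cdot P$ with $a>0$ and $|P|=1$. On each circle centered at the origin they depend only on the angle from $P$, and they decrease as this angle grows. This property is called foliated Schwarz symmetry.

Many nonlinear problems have minimizers of the same shape, see \cite{Brock}, \cite{BWW}, \cite{PW} and the survey \cite{Weth}. Gir\~ao and Weth \cite{GW} proved this for the quotient $\|\nabla v\|_2/\|v\|_p$ on functions with zero mean in a ball. Brock, Croce, Guib\'e and Mercaldo \cite{BCGM} then studied the noncoercive problem
\begin{equation}\label{P}
\inf\left\{\int_\Omega\frac{|\nabla v|^2-F(|x|,v)}{(1+|v|)^{2\theta}}\,dx:\ v\in W^{1,q}(\Omega),\ \int_\Omega v\,dx=0,\ \|v\|_{L^p(\Omega)}=1\right\}.
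\end{equation}
Here $\Omega\subset\R^N$, $N\ge2$, is a ball or an annulus with center $0$, and
\begin{equation}\label{exponents}
0<2\theta<1,\qquad
\begin{cases}
q=\frac{2N(1-\theta)}{N-2\theta},\quad 1<p<q^*=\frac{2N(1-\theta)}{N-2}&\text{if }N\ge3,\\[2pt]
2(1-\theta)\le q<2,\quad 1<p<\infty&\text{if }N=2.
\end{cases}
\end{equation}
The function $F(r,t)$ is measurable in $r\ge 0$ and $C^1$ in $t\in\R$. For all $r$ and $t$ it satisfies
\begin{gather}
F(r,0)=0,\qquad |F(r,t)|\le C(1+|t|)^p,\qquad |F_t(r,t)|\le C(1+|t|)^{p-1},\label{growth}\\
t(1+|t|)F_t(r,t)-2\theta|t|F(r,t)\le0\qquad\text{if }p<2.\label{sign}
\end{gather}
Their main result, \cite[Theorem 4.1]{BCGM}, states that every minimizer of \eqref{P} is foliated Schwarz symmetric. (We refer throughout to the arXiv version.)

This statement needs a correction. Step 4 of the proof in \cite{BCGM} asserts that certain difference quotients involving $F_t$ are bounded. That is true if $F_t$ is locally Lipschitz in $t$, uniformly in $r$, but it does not follow from \eqref{growth}--\eqref{sign}. In Theorem \ref{counter} we show that \emph{under \eqref{exponents}--\eqref{sign} alone the statement is false}, so that no proof can avoid a further hypothesis. We will use only the lower half of the Lipschitz bound: for every $k>0$ there is $C_k\geq0$ such that
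\begin{equation}\label{semi}
F_t(r,t_1)-F_t(r,t_2)\ge-C_k(t_1-t_2)\qquad\text{for } r\ge0,\ -k\le t_2\le t_1\le k.
\end{equation}
Under \eqref{semi} we prove the theorem for every minimizer, and for all the domains and exponents above. Without \eqref{semi}, we prove that at least one minimizer is symmetric.

Our starting point is the two-point rearrangement \cite{BS}, together with the idea of Bartsch, Weth and Willem \cite{BWW} of deriving a differential inequality for $|U-U\circ\sigma|$, where $\sigma$ is a reflection. The proof in \cite{BCGM} shows that minimizers are $C^1$ up to the boundary, compares the Lagrange multipliers of two minimizers, and applies the strong maximum principle. It ends with a symmetry criterion obtained by mollification from the one for continuous functions. The later paper \cite{BCCM} treats a weighted problem along similar lines. The closest earlier work that does without continuity is by Van Schaftingen and Willem \cite{VW}. It relies on Ancona's maximum principle and on an intermediate value property, both for quasi-continuous functions.

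We need none of these tools. We write the Euler equation for the rearranged function only, so there are no multipliers to compare. One test function then shows that $\sgn(U-U\circ\sigma)$ has zero gradient on one side of the hyperplane. This computation is a truncated variant of the logarithmic estimate of Brezis and Ponce \cite{BP}. Finally, the first moment of $U$ tells us which sign occurs. Besides elementary calculus in Sobolev spaces and the Sobolev embeddings, the proof uses only the Lagrange multiplier rule and Lebesgue's differentiation theorem.

In Section \ref{sec:ex} we transfer the problem to $H^1(\Omega)$. Section \ref{sec:id} contains two lemmas, and the theorem is proved in Section \ref{sec:sym}. Section \ref{sec:break} contains the counterexample, which plays no role in that proof.

\section{Existence of a minimizer and the Euler equation}\label{sec:ex}

In this section we assume \eqref{exponents} and \eqref{growth}. As in \cite{BCGM}, we set
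\[
\Psi(t)=\int_0^t(1+|\tau|)^{-\theta}d\tau,\qquad \Phi=\Psi^{-1},\qquad G(r,t)=\frac{F(r,t)}{(1+|t|)^{2\theta}} .
\]
Then $1+|\Phi(\tau)|=(1+(1-\theta)|\tau|)^{1/(1-\theta)}$ and $\Phi'=(1+|\Phi|)^\theta$. The function $G$ is $C^1$ in $t$, since $F(r,0)=0$. We always write $U=\Psi(u)$ and $V=\Psi(v)$, and we note that $|V|\le|v|\le|V|\Phi'(V)$.

If $v\in W^{1,q}(\Omega)$ and $\nabla V=(1+|v|)^{-\theta}\nabla v\in L^2$, then $V\in H^1(\Omega)$, because $q\ge2(1-\theta)$. Conversely, if $V\in H^1(\Omega)$, then $\Phi'(V)\in L^{2q/(2-q)}$ by the Sobolev embedding; for $N\ge3$ one has $\frac{\theta}{1-\theta}\cdot\frac{2q}{2-q}=2^*$. H\"older's inequality then gives $v\in W^{1,q}(\Omega)$. Thus \eqref{P} is equivalent to minimizing
\[
E(V)=\int_\Omega\big(|\nabla V|^2-G(|x|,\Phi(V))\big)\,dx
\]
over all $V\in H^1(\Omega)$ with $\int_\Omega\Phi(V)\,dx=0$ and $\int_\Omega|\Phi(V)|^p\,dx=1$. A minimizer of $E$ will always mean a minimizer under these constraints.

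The derivatives of $\Phi(\tau)$, $|\Phi(\tau)|^p$ and $G(r,\Phi(\tau))$ in $\tau$ are bounded by $C(1+|\tau|)^{\gamma-1}$, where $\gamma=p/(1-\theta)$, and $\gamma<2^*$ if $N\ge3$. The three corresponding integrals are therefore $C^1$ and weakly sequentially continuous on $H^1(\Omega)$. Minimizing sequences are bounded in $H^1(\Omega)$, by \eqref{growth} and $\|v\|_{L^p}=1$. Hence the minimizers form a nonempty, weakly sequentially compact set.

Let $V$ be a minimizer. The differentials of the constraints, $\Phi'(V)$ and $p\,\Phi'(V)|v|^{p-2}v$, are linearly independent, since $v$ is not constant. So there are $c,d\in\R$ such that
\begin{gather}
2\int_\Omega\nabla V\cdot\nabla\varphi\,dx=\int_\Omega f(|x|,v)\,\varphi\,dx\qquad\text{for all }\varphi\in H^1(\Omega),\label{euler}\\
\text{where}\quad f(r,t)=(1+|t|)^\theta\big(G_t(r,t)+c+d|t|^{p-2}t\big).\notag
\end{gather}

\section{Identification of symmetry}\label{sec:id}

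For a unit vector $e$ we put
\[
\Omega_e=\{x\in\Omega:x\cdot e>0\},\qquad \sigma_ex=x-2(x\cdot e)e .
\]
The set $\Omega_e$ is connected, because $N\ge2$.

\begin{definition}
A function on $\Omega$ is \emph{foliated Schwarz symmetric} with respect to a unit vector $P$ if it agrees a.e.\ with a function of $|x|$ and $x\cdot P$ which is nondecreasing in $x\cdot P$.
\end{definition}

The criterion in our first lemma is known: see \cite{Brock}, \cite{Weth} for continuous functions and \cite[Theorem 3.1]{BCGM} for integrable ones. Using an auxiliary integral to choose a direction is also a familiar device in this subject. With the first moment it gives a direct proof.

\begin{lemma}\label{moment}
Let $U\in L^1(\Omega)$ and $\xi=\int_\Omega U(x)\,x\,dx$. Assume that, for every $e$, the function $w_e=U-U\circ\sigma_e$ is either nonnegative a.e.\ or nonpositive a.e.\ in $\Omega_e$. Then $U$ is foliated Schwarz symmetric with respect to $\xi/|\xi|$ if $\xi\ne0$, and radial if $\xi=0$.
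\end{lemma}

\begin{proof}
Since $\xi\cdot e=\int_{\Omega_e}w_e(x)\,x\cdot e\,dx$, we have $w_e\ge0$ a.e.\ in $\Omega_e$ whenever $\xi\cdot e\ge0$. Let $\tilde U(x)$ be the upper limit, as $\rho\to0$, of the mean of $U$ over $B_\rho(x)$. Then $\tilde U=U$ a.e.

Take distinct points $x,y\in\Omega$ with $|x|=|y|$ and $\xi\cdot x\ge\xi\cdot y$. For $e=(x-y)/|x-y|$ we have $x\in\Omega_e$, $\sigma_ex=y$ and $\xi\cdot e\ge0$. Averaging $w_e\ge0$ over small balls around $x$ gives $\tilde U(x)\ge\tilde U(y)$, which is the assertion.
\end{proof}

The second lemma provides the hypothesis of the first. Its cut-off function $m$ spares us any proof that minimizers are bounded.

\begin{lemma}\label{onesign}
Let $D\subset\R^N$ be a bounded connected open set, let $w,m\in H^1(D)$ with $m\ge0$, and let $h\in L^1(D)$. Assume that
\[
\int_D\nabla|w|\cdot\nabla\varphi\,dx=\int_Dh\varphi\,dx
\]
for all bounded $\varphi\in H^1(D)$ with compact support. Assume also that for every $k>0$ there is $L_k\ge0$ with $h\ge-L_k|w|$ a.e.\ on $\{m\le k\}$. Then $\sgn w$ is a.e.\ constant in $D$.
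\end{lemma}

\begin{proof}
Fix $\psi\in C_c^\infty(D)$ and $k>0$. Set $\eta=\psi\,(1-m/k)^+$ and $A_\eps=\{0<|w|<\eps\}$, and choose
\[
\varphi=\eta^2(\eps-|w|)^+ .
\]
Since $h\varphi\ge-L_k\eps^2\eta^2\chi_{A_\eps}$, and $\nabla w=0$ a.e.\ on $\{w=0\}$, we obtain
\[
\int_{A_\eps}\eta^2|\nabla w|^2\,dx\le2\eps\int_{A_\eps}|\eta|\,|\nabla w|\,|\nabla\eta|\,dx+L_k\eps^2\int_{A_\eps}\eta^2\,dx .
\]
The truncation $S_\eps=\max\{-1,\min\{1,w/\eps\}\}$ has gradient $\eps^{-1}\chi_{A_\eps}\nabla w$. So Young's inequality gives
\[
\int_D\eta^2|\nabla S_\eps|^2\,dx\le\int_{A_\eps}\big(4|\nabla\eta|^2+2L_k\eta^2\big)\,dx .
\]
As $\eps\to0$, the right hand side tends to zero, because the sets $A_\eps$ decrease to the empty set. Moreover $S_\eps\to\sgn w$ boundedly. Hence
\[
\int_D\sgn w\,\nabla\eta\,dx=\lim_{\eps\to0}\int_DS_\eps\nabla\eta\,dx=-\lim_{\eps\to0}\int_D\eta\,\nabla S_\eps\,dx=0 .
\]
As $k\to\infty$, we have $\nabla\eta\to\nabla\psi$ in $L^2(D)$. Thus the distributional gradient of $\sgn w$ vanishes in $D$.
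\end{proof}

\section{Symmetry of minimizers}\label{sec:sym}

We can now prove our main result.

\begin{theorem}\label{main}
Assume \eqref{exponents}--\eqref{semi}. Then each minimizer $u$ of \eqref{P} is foliated Schwarz symmetric with respect to some unit vector.
\end{theorem}

\begin{remark}
Condition \eqref{semi} holds if $F$ is convex in $t$, or if $F_t$ is locally Lipschitz in $t$, uniformly in $r$. In particular, the model case $F\equiv0$ is covered for all admissible $p$. The example $F=-c_0|t|^\alpha$, $c_0>0$, mentioned in \cite{BCGM} satisfies \eqref{semi} for $\alpha\ge2$. For $1<\alpha<2$ it is covered neither by Theorem \ref{main} nor by the argument of \cite{BCGM}, and we obtain only Proposition \ref{some} below.
\end{remark}

\begin{proof}
Let $U=\Psi(u)$. Fix a unit vector $e$, and write $\sigma=\sigma_e$ and $w=U-U\circ\sigma$. The proof has three steps.

\smallskip
\noindent{\sl Step 1.} The two-point rearrangement of $U$,
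\begin{equation}\label{pol}
V=\tfrac12(U+U\circ\sigma)+\tfrac12\sgn(x\cdot e)\,|w|,
\end{equation}
is again a minimizer of $E$. Indeed, $V\in H^1(\Omega)$, because $w$ has zero trace on $\{x\cdot e=0\}$. The pair $(V(x),V(\sigma x))$ is a permutation of $(U(x),U(\sigma x))$, so the constraints and the integral of $G$ are preserved. Finally,
\[
\int_\Omega|\nabla U|^2\,dx=\frac12\int_{\Omega_e}\big(|\nabla(U+U\circ\sigma)|^2+|\nabla w|^2\big)\,dx,
\]
and passing from $U$ to $V$ only replaces $w$ by $|w|$ on the right. Thus $V$ satisfies \eqref{euler} for some $c,d$.

\smallskip
\noindent{\sl Step 2.} We claim that for every $k>0$ there is $L_k\geq 0$ such that
\begin{equation}\label{oneside}
f(r,\Phi(a))-f(r,\Phi(b))\ge-L_k(a-b)\qquad\text{for }r\ge0,\ -k\le b\le a\le k .
\end{equation}
As $\Phi$ is increasing and locally Lipschitz, it suffices to bound from below the difference quotients in $t$ of
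\[
f(r,t)=\frac{F_t(r,t)}{(1+|t|)^\theta}-\frac{2\theta F(r,t)\sgn t}{(1+|t|)^{1+\theta}}+c(1+|t|)^\theta+d|t|^{p-2}t(1+|t|)^\theta,
\]
on bounded intervals and uniformly in $r$. For the first term this follows from \eqref{semi}, since $F_t$ is locally bounded and $(1+|t|)^{-\theta}$ is positive and Lipschitz. The next two terms are locally Lipschitz, uniformly in $r$, by \eqref{growth}. So is the last one if $p\ge2$.

If $p<2$, condition \eqref{sign} says that $tG_t(r,t)\le0$. Taking $\varphi=v(1+|v|)^{-\theta}$ in \eqref{euler} and using the constraints, we get
\[
d=2\int_\Omega\Big(1-\frac{\theta|v|}{1+|v|}\Big)|\nabla V|^2\,dx-\int_\Omega v\,G_t(|x|,v)\,dx\ge0 .
\]
The last term of $f$ is then nondecreasing, and \eqref{oneside} follows.

\smallskip
\noindent{\sl Step 3.} By a change of variables, $V\circ\sigma$ solves \eqref{euler} with the same $f$. In $\Omega_e$ we have $V-V\circ\sigma=|w|$. Subtracting the two equations and using \eqref{oneside}, we see that Lemma \ref{onesign} applies in $D=\Omega_e$, with
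\[
h=\tfrac12\big[f(|x|,v)-f(|x|,v\circ\sigma)\big],\qquad m=|V|+|V\circ\sigma| .
\]
Hence $w$ has constant sign in $\Omega_e$. Since $e$ was arbitrary, Lemma \ref{moment} shows that $U$ is foliated Schwarz symmetric. As $\Phi$ is increasing, so is $u=\Phi(U)$.
\end{proof}

A standard extremal argument for two-point rearrangements (cf.\ \cite{BS}) shows what remains true without \eqref{semi}.

\begin{proposition}\label{some}
Under \eqref{exponents} and \eqref{growth}, at least one minimizer of \eqref{P} is foliated Schwarz symmetric.
\end{proposition}

\begin{proof}
Fix a unit vector $P$. By weak compactness, we can choose among the minimizers of $E$ one that maximizes $\int_\Omega U\,x\cdot P\,dx$. Step 1 used neither \eqref{sign} nor \eqref{semi}, so the function $V$ in \eqref{pol} is a minimizer. Therefore
\[
0\ge\int_\Omega(V-U)\,x\cdot P\,dx=2(e\cdot P)\int_{\Omega_e}\max\{-w_e,0\}\,x\cdot e\,dx .
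\]
Thus $w_e\ge0$ in $\Omega_e$ if $e\cdot P>0$. The same holds if $e\cdot P=0$, because $e\mapsto w_e$ is continuous in $L^1(\Omega)$. Replacing $e$ by $-e$, we get $w_e\le0$ in $\Omega_e$ if $e\cdot P<0$. Now Lemma \ref{moment} applies.
\end{proof}

\section{Symmetry breaking in dimension 2}\label{sec:break}

In this section we show that \eqref{semi} cannot be omitted from Theorem \ref{main}. We force a minimizer to vanish on a circle, so that its inner and outer parts can be rotated independently. That non-Lipschitz nonlinearities can split a solution into independent pieces is well known in the theory of radial symmetry, see for example \cite{DF}.

\begin{theorem}\label{counter}
Let $N=p=2$, $0<\theta\le\frac13$ and $2(1-\theta)\le q<2$. There exist an annulus $\Omega$ and a function $F$ satisfying \eqref{growth}, with $F$ and $F_t$ continuous in $(r,t)$, such that \eqref{P} has a minimizer which is not foliated Schwarz symmetric with respect to any unit vector.
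\end{theorem}

Note that \eqref{sign} imposes nothing when $p=2$.

\begin{proof}
Let $R\ge5$, to be fixed in Step 1, and put
\[
s=|x|-R,\qquad\Omega=\{|s|<4\},\qquad\Omega_\pm=\{1<\pm s<4\}.
\]
Let $J_s$ be the closed interval with endpoints $0$ and $(|s|-1)^+\sgn s$. Let $\mu$ be a $1$-Lipschitz function with $\mu(s)=s$ for $|s|\le\frac12$ and $\mu(s)=0$ for $|s|\ge1$. For $n\in\mathbb N$ define
\begin{gather*}
W_n(s,t)=\omega(t)+n^2\dist(t,J_s)^{4/3}+n\mu(s)t,\qquad\omega(t)=\frac{t^2}{t^2+R^{-4}},\\
F_n(r,t)=-(1+|t|)^{2\theta}\,W_n(r-R,t).
\end{gather*}
Since $W_n(s,0)=0$ and $\frac43+2\theta\le2$, each $F_n$ has the required continuity and growth. Let $u_n$ be a minimizer of \eqref{P} for $F=F_n$. Equation \eqref{euler} reads
\begin{equation}\label{eulern}
2\int_\Omega\nabla U_n\cdot\nabla\varphi\,dx+\int_\Omega\Phi'(U_n)\big[\partial_tW_n(s,u_n)-c_n-d_nu_n\big]\varphi\,dx=0 .
\end{equation}

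\noindent{\sl Step 1. Along a subsequence, $u_n$ is radial neither in $\Omega_+$ nor in $\Omega_-$.}

Fix $\beta\in C_c^\infty(B_1(0))$ with $0\le\beta\le1$ and $\int\beta^2\,dx=\frac12$. The function $\beta(x_1-R-3,x_2)-\beta(x_1-R+3,x_2)$ satisfies the constraints, takes its values in $J_s$, and vanishes where $\mu\ne0$. Its energy is thus at most $E_0=2\int|\nabla\beta|^2dx+2\pi$, which depends on neither $R$ nor $n$. Where $\mu\ne0$ we have $J_s=\{0\}$, and $n|\mu t|\le\frac34n^2|t|^{4/3}+\frac14n^{-2}$ by Young's inequality. Therefore
\[
\int_\Omega\Big(|\nabla U_n|^2+\omega(u_n)+\frac{n^2}4\dist(u_n,J_s)^{4/3}\Big)dx\le E_0+\frac{|\Omega|}{4n^2}.
\]
Along a subsequence, $U_n\to U$ weakly in $H^1(\Omega)$, and $u_n\to u=\Phi(U)$ in $L^2(\Omega)$ and a.e. The limit satisfies the constraints, and
\[
u\in J_s\ \text{ a.e.},\qquad\int_\Omega\big(|\nabla U|^2+\omega(u)\big)dx\le E_0 .
\]
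In particular $|u|\le3$. Hence $|u|\le2|U|$, and $\int_{\Omega_\pm}|u|\,dx=\frac12\int_\Omega|u|\,dx\ge\frac16$.

Suppose that $u$ is radial in one of the sets $\Omega_\pm$. Since $U=0$ for $|s|<1$, integration along a radius gives $U^2\le3E_0/(2\pi(R-4))$ in that set. Using $|t|\le R^{-2}+2|t|\omega(t)$ and $|\Omega|=16\pi R$, we find
\[
\frac16\le\frac{16\pi}R+4E_0\Big(\frac{3E_0}{2\pi(R-4)}\Big)^{1/2}.
\]
We fix $R$ so large that this inequality fails. Then $u$ is radial in neither set, and by $L^2$ convergence the same is true of $u_n$ for large $n$. From now on $C$ denotes constants independent of $n$.

\smallskip
\noindent{\sl Step 2. The sequences $c_n$ and $d_n$ are bounded.}

Let $\varphi_n^\pm=\big(\min\{\pm u_n,\ \pm(s-u_n)-1\}\big)^+$, and define $\varphi^\pm$ in the same way from $u$. The function $\varphi_n^\pm$ is positive exactly where $x\in\Omega_\pm$ and $u_n$ is interior to $J_s$. There $|u_n|\le3$ and $\partial_tW_n=\omega'(u_n)$. So $\varphi_n^\pm$ is bounded in $H^1(\Omega)$, and \eqref{eulern} gives
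\begin{equation}\label{system}
\Big|\,c_n\int_\Omega\Phi'(U_n)\varphi_n^\pm\,dx+d_n\int_\Omega\Phi'(U_n)u_n\varphi_n^\pm\,dx\,\Big|\le C .
\end{equation}
Neither $\varphi^+$ nor $\varphi^-$ vanishes identically. Otherwise the $H^1_{\rm loc}$ function $|u|/(|s|-1)$ would take only the values $0$ and $1$ in $\Omega_+$ or in $\Omega_-$. It would be constant there, and $u$ would be radial there.

By dominated convergence, the two coefficients of $c_n$ in \eqref{system} therefore have positive limits, while the two coefficients of $d_n$ have nonzero limits of opposite signs. The limiting $2\times2$ matrix is invertible, which proves the claim.

\smallskip
\noindent{\sl Step 3. For large $n$, the function $U_n$ vanishes on a circle.}

For large $n$ the number $s_n=c_n/n$ lies in $[-\frac12,\frac12]$, so that $c_n=n\mu(s_n)$. Set
\[
\rho=|s-s_n|,\qquad b=48\rho^3,\qquad Z=(U_n-b)^+ .
\]
Then $\Delta b\le C\rho$ in $\Omega$, the outer normal derivative of $b$ on $\partial\Omega$ is positive, and $\|Z\|_{H^1}\le C$. Moreover $b\ge2\max J_s$, since $\max J_s=0$ for $s\le1$, while $b\ge6$ for $s>1$.

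On $\{Z>0\}$ we have $u_n\ge U_n>b$. Hence $\omega'(u_n)\ge0$, $\dist(u_n,J_s)\ge U_n/2$ and $\rho\le U_n^{1/3}$ on this set, so that
\[
\partial_tW_n(s,u_n)-c_n\ge\tfrac43n^2(U_n/2)^{1/3}-n\rho\ge(n^2-n)U_n^{1/3}.
\]
On the same set, $\theta\le\frac13$ and $U_n\le Z+C$ give
\[
\Phi'(U_n)u_n\le U_n\Phi'(U_n)^2\le U_n(1+U_n)\le C\big(U_n^{1/3}+Z^2\big).
\]
An integration by parts yields
\[
\int_\Omega\nabla U_n\cdot\nabla Z\,dx\ge\int_\Omega\nabla b\cdot\nabla Z\,dx\ge-\int_\Omega Z\Delta b\,dx\ge-C\int_\Omega U_n^{1/3}Z\,dx .
\]
We take $\varphi=Z$ in \eqref{eulern} and insert these three estimates. Using $\Phi'\ge1$, and $U_n\ge Z$ on $\{Z>0\}$, we get for large $n$
\[
(n^2-n-C)\int_\Omega Z^{4/3}dx\le C\int_\Omega Z^3dx\le C\|Z\|_{H^1}^{5/3}\int_\Omega Z^{4/3}dx .
\]
The last step is the Gagliardo--Nirenberg inequality $\|Z\|_{L^3}\le C\|Z\|_{H^1}^{5/9}\|Z\|_{L^{4/3}}^{4/9}$, valid on smooth bounded planar domains \cite{Nir}. Thus $Z=0$ for large $n$. The same estimates, with signs reversed, apply to $(-U_n-b)^+$. Hence $|U_n|\le48|s-s_n|^3$, and $U_n$ has zero trace on $\{s=s_n\}$.

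\smallskip
\noindent{\sl Step 4. Conclusion.}

Fix a large $n$ in the subsequence, take $F=F_n$, and define
\[
\hat u(x)=\begin{cases}u_n(x)&\text{if }s>s_n,\\ u_n(-x)&\text{if }s<s_n.\end{cases}
\]
By Step 3, $\Psi(\hat u)\in H^1(\Omega)$. The energy and the constraints are unchanged, so $\hat u$ is a minimizer too.

Suppose that $u_n$ and $\hat u$ are foliated Schwarz symmetric with respect to $P$ and $\hat P$. If a function is foliated Schwarz symmetric with respect to $P$ and not radial in an annulus, then its first moment over that annulus is a positive multiple of $P$. By Step 1, the moments over $\Omega_+$ give $\hat P=P$, and those over $\Omega_-$ give $\hat P=-P$. This is impossible, so one of the two minimizers is not foliated Schwarz symmetric.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BWW} T. Bartsch, T. Weth, M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005), 1--18.

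\bibitem{BP} H. Brezis, A. C. Ponce, \emph{Remarks on the strong maximum principle}, Differential Integral Equations 16 (2003), 1--12.

\bibitem{Brock} F. Brock, \emph{Symmetry and monotonicity of solutions to some variational problems in cylinders and annuli}, Electron. J. Differential Equations 2003, No. 108, 1--20.

\bibitem{BCCM} F. Brock, F. Chiacchio, G. Croce, A. Mercaldo, \emph{Shape of extremal functions for weighted Sobolev-type inequalities}, arXiv:2311.01083.

\bibitem{BCGM} F. Brock, G. Croce, O. Guib\'e, A. Mercaldo, \emph{Symmetry and asymmetry of minimizers of a class of noncoercive functionals}, arXiv:1601.07327; Adv. Calc. Var. 13 (2020), 15--32.

\bibitem{BS} F. Brock, A. Yu. Solynin, \emph{An approach to symmetrization via polarization}, Trans. Amer. Math. Soc. 352 (2000), 1759--1796.

\bibitem{DF} J. Dolbeault, P. Felmer, \emph{Monotonicity up to radially symmetric cores of positive solutions to nonlinear elliptic equations: local moving planes and unique continuation in a non-Lipschitz case}, Nonlinear Anal. 58 (2004), 299--317.

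\bibitem{GW} P. Gir\~ao, T. Weth, \emph{The shape of extremal functions for Poincar\'e--Sobolev-type inequalities in a ball}, J. Funct. Anal. 237 (2006), 194--223.

\bibitem{Nir} L. Nirenberg, \emph{On elliptic partial differential equations}, Ann. Scuola Norm. Sup. Pisa (3) 13 (1959), 115--162.

\bibitem{PW} E. Parini, T. Weth, \emph{Existence, unique continuation and symmetry of least energy nodal solutions to sublinear Neumann problems}, Math. Z. 280 (2015), 707--732.

\bibitem{VW} J. Van Schaftingen, M. Willem, \emph{Symmetry of solutions of semilinear elliptic problems}, J. Eur. Math. Soc. 10 (2008), 439--456.

\bibitem{Weth} T. Weth, \emph{Symmetry of solutions to variational problems for nonlinear elliptic equations via reflection methods}, Jahresber. Dtsch. Math.-Ver. 112 (2010), 119--158.

\end{thebibliography}

\end{document}
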